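\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The graviton background: a sharp limit on redshift without expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ivanov's model of low-energy quantum gravity, collisions with background gravitons redshift and dim the light of remote sources. The luminosity distance and galaxy counts of the model depend only on mean losses. Here the least image blur compatible with its redshift law is found, for an arbitrary graviton spectrum and interaction. If the reduced wavelength $\lambda$ grows by a fraction $a$ per unit length, point sources at distances $r_1,r_2\ll1/a$ acquire rms radii obeying
$R_1^2R_2^2\ge a^2\lambda^2r_1r_2(r_1^2-r_1r_2+r_2^2)/12$,
and equality is attainable. A second inequality covers blur of arbitrary shape. Collisions that take energy without deflecting the photon erase the image completely. Published scintillation data then limit the share of the Hubble redshift due to any such background to an estimated $0.4\%$ for Gaussian blur, or $3\%$ for arbitrary blur.
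\end{abstract}

\section{Can light lose energy without leaving a trace?}

Since Zwicky \cite{zw}, it has often been proposed that the cosmological redshift is a loss of energy on the way. In Ivanov's version \cite{iv1,iv2}, head-on collisions with background gravitons reduce the energy of a photon, and other collisions remove it from the beam. In static Euclidean space this gives
\begin{equation}\label{laws}
r(z)=a^{-1}\ln(1+z),\qquad D_L(z)=r(z)(1+z)^{(1+b)/2},
\end{equation}
where $a=H/c$ and $b\simeq2.137$ ($b\to0$ in a limit discussed later \cite{iv4}). Galaxy counts derived from (\ref{laws}) were reported to agree with observations \cite{iv1,iv3}.

Two objections to such models are well known. The first is that scattering blurs images \cite{ze}. It depends on the kinematics of the collision, and a number of mechanisms are said to escape it \cite{lc}; Ivanov invokes virtual gravitons. The second is time dilation. Supernova durations scale as $(1+z)^n$ with $n=1.003\pm0.005\,(\mathrm{stat})\pm0.010\,(\mathrm{sys})$ \cite{des}. Let
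\[
f=ac/H
\]
be the share of the redshift not due to expansion. The direct reading $n=1-f$ gives $f\lesssim0.02$ at two standard deviations. Gupta, Samaras and Kumar argue, however, that hybrid models remain compatible with supernovae under a different prescription for the stretch \cite{gu}. A limit that depends neither on a collision model nor on supernova clocks is therefore of interest.

Such a limit is derived here. The underlying idea comes from quantum noise theory: a process that changes a commutator must add noise. Caves showed this for amplifiers \cite{ca}, and Lindblad, Dekker and Valsakumar for friction \cite{li,dv}; the intermediate inequality (\ref{det}) below is the optical form of their condition. I also use the facts that maps covariant in phase space act as convolutions \cite{we}, and that unitary operators obey uncertainty relations \cite{ms}. What is new, to my knowledge, is inequality (\ref{main}), in which the commutator is itself random, the two-source bounds (\ref{shape}) and (\ref{sharp}), and the resulting limit on $f$. They turn (\ref{laws}) into a much stricter test of the graviton background, and the outcome is negative.

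\section{What do galaxy counts say about the sea of gravitons?}

A source of luminosity $L$ gives the bolometric flux $F=Le^{-2pr}/4\pi r^2$, where $p=(1+b)a/2$. Let $r_L$ be the root of $re^{pr}=\sqrt{L/4\pi F}$. Since $F\propto10^{-0.4m}$, we have $d\lg r_L/dm=0.2/(1+pr_L)$. For any non-evolving luminosity function $\phi$ giving finite counts, the number of galaxies per steradian and its slope are
\begin{equation}\label{counts}
N(<m)=\frac13\int r_L^3\,\phi(L)\,dL,\qquad
\frac{d\lg N}{dm}=0.6\left\langle\frac1{1+pr_L}\right\rangle ,
\end{equation}
where the average has the weight $r_L^3\phi$.

This replaces the count--magnitude relation of \cite{iv1,iv3}. Equation (7) of \cite{iv3} has a spurious factor $m$ in $\partial L/\partial m$, which should equal $-0.4L\ln10$. At $m=16$ that factor adds $1/(m\ln10)=0.027$ to the slope $-0.4(\alpha+1)=0.572$, which explains why the Schechter index $\alpha=-2.43$ reproduced the observed $0.6$.

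The counts (\ref{counts}) depend on the background only through $p$. To learn about the collisions, one must look at fluctuations. The cross-section in \cite{iv2} is proportional to the photon energy $E$, so there are $aE/\langle\epsilon\rangle$ collisions per unit length, each taking an energy $\epsilon\ll E$. With $\epsilon_*=\langle\epsilon^2\rangle/\langle\epsilon\rangle$,
\[
\frac{d\langle E\rangle}{dr}=-a\langle E\rangle,\qquad
\frac{d\langle E^2\rangle}{dr}=-2a\langle E^2\rangle+a\epsilon_*\langle E\rangle .
\]
An initially sharp line thus acquires the variance $\epsilon_*\langle E\rangle z/(1+z)$. The model has $\epsilon_*\ge\langle\epsilon\rangle\gtrsim10^{-4}$ eV. The C\,I line at $z=1.36$, received at $3.2$ eV, should then be wider than $1000$ km/s. It is observed to be narrow at a resolution of $6$ km/s \cite{ka}.

One could try to save (\ref{laws}) with softer gravitons or another cross-section. The next section treats all such changes at once.

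\section{The main consequence of any redshifting background: the blur of images}

I use scalar paraxial optics and write $\lambda$ for the wavelength divided by $2\pi$. In a plane across the beam, a photon has a position $\mathbf x$ and a direction $\boldsymbol\theta$. Both commute with $\lambda$, and
\begin{equation}\label{ccr}
[x_i,\theta_j]=i\lambda\delta_{ij}.
\end{equation}
Rays leaving a layer of the background are traced straight back to its entrance plane, so that an empty layer acts as the identity. There are three assumptions.

\begin{itemize}
\item[(A)] Photons are affected independently and according to quantum mechanics. For an incoming wavelength $\lambda_0$, a layer is a linear map $V$ from states of the photon to joint states of the outgoing photon and the (purified) background. Photons absorbed or thrown out of the beam are omitted, so $V$ may reduce the norm.
\item[(B)] Space is static and Euclidean, and the background is homogeneous and isotropic. A shift or tilt of the incoming beam gives the same shift or tilt of the outgoing one.
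\item[(C)] Successive thin layers are independent and alike. Their effects are proportional to their thickness, with rates that are constant over the band of wavelengths considered.
\end{itemize}

For rates that vary as powers of $\lambda$, the last clause means working to leading order in $ar$. No graviton spectrum, cross-section or mass-shell condition is assumed.

Let $x,\theta$ be the components along one transverse axis. For $v=(\kappa,\beta)$ and real $s$, put
\[
W(v)=e^{i(\kappa x+\beta\theta)},\qquad U(s)=e^{is\lambda}.
\]
The same letters serve for incoming and outgoing photons. Shifts and tilts are the operators $S=\exp[i(\boldsymbol\theta_0\cdot\mathbf x-\mathbf x_0\cdot\boldsymbol\theta)/\lambda]$, and (B) says that
\[
V^\dagger S^\dagger OSV=S^\dagger V^\dagger OVS
\]
for photon operators $O$ commuting with $\lambda$. At every wavelength $S^\dagger WS=e^{i(\kappa x_0+\beta\theta_0)}W$ and $S^\dagger US=U$. Hence $V^\dagger V$, $V^\dagger UV$ and $(V^\dagger WV)W^\dagger$ commute with all $S$. The $S$ act irreducibly at fixed $\lambda_0$, so these three operators are numbers by Schur's lemma.

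The first number is the transmitted fraction. Dividing $V$ by its square root, we get
\begin{equation}\label{mult}
V^\dagger V=1,\qquad V^\dagger W(v)V=t(v)W(v),\qquad V^\dagger U(s)V=u(s)U(s).
\end{equation}
The attenuation, and with it $b$, has dropped out. The factor $t$ is the optical transfer function of the layer. The factor $u(s)=\langle e^{is(\lambda-\lambda_0)}\rangle$ is the Fourier transform of the line profile: its phase measures the redshift and its modulus the broadening.

\medskip\noindent
{\it Theorem 1. Assume (A) and (B). For any $v=(\kappa,\beta)$ and $v'=(\kappa',\beta')$, let $s=\beta\kappa'-\kappa\beta'$, $t=t(v)$, $t'=t(v')$ and $u=u(s)$. Then
\begin{equation}\label{main}
|t|\,|t'|\,|1-u|\le2nn'+n_0(n+n'),
\end{equation}
where $n=\sqrt{1-|t|^2}$, $n'=\sqrt{1-|t'|^2}$ and $n_0=\sqrt{1-|u|^2}$.}

\medskip\noindent
{\it Proof.} Write $W=W(v)$, $W'=W(v')$ and $U=U(s)$. By (\ref{ccr}), $WW'=UW'W$ both before and after the layer. Let $P$ be the projector $1-VV^\dagger$. From (\ref{mult}), $(PWV)^\dagger PWV=1-|t|^2$, and the same holds with $W^\dagger$ for $W$. Thus
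\[
\|PWV\|=\|V^\dagger WP\|=n,
\]
and likewise for $W'$ with $n'$ and for $U$ with $n_0$. Inserting $1=VV^\dagger+P$ between adjacent unitary factors gives
\begin{align*}
\|V^\dagger WW'V-tt'\,WW'\|&\le nn',\\
\|V^\dagger UW'WV-utt'\,UW'W\|&\le n_0n'+n'n+n_0n .
\end{align*}
The three terms in the second line come from $P$ in the first place only, in the second place only, and in both. The leading operators of the two lines are equal. Subtraction leaves $tt'(1-u)WW'$, whose norm is the left side of (\ref{main}). $\square$

\medskip
Consider the photons whose wavelength has changed by a given $\delta\ne0$. This selection respects (A) and (B), and gives $u=e^{is\delta}$, $n_0=0$. Take $v=(\kappa,0)$ and $v'=(0,\beta')$ small. Then $n\simeq|\kappa|\sigma_x$ and $n'\simeq|\beta'|\sigma_\theta$, where $\sigma_x$ is the rms sideways displacement and $\sigma_\theta$ the rms deflection. So $\sigma_x\sigma_\theta\ge|\delta|/2$.

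If there is no deflection at all, then $t(0,\beta')=1$ for every $\beta'$. Choosing $e^{is\delta}\neq1$ in (\ref{main}) gives $t(\kappa,\beta)=0$ whenever $\kappa\ne0$. Thus {\it a collision that takes energy and preserves the direction exactly destroys all information about the position of the ray}. Photons that have had such a collision form no image of a source at a finite distance. Expansion avoids this because it multiplies $x$ by $1+z$ together with $\lambda$, so that (B) does not apply.

Let us pass to a long path. By (C), a layer of thickness $h$ has
\[
|t(v)|=1-h\Gamma(v)+o(h),\qquad u(s)=1+h\,[i\Psi(s)-\Gamma_0(s)]+o(h).
\]
A line that moves according to $d\lambda/dr=a\lambda$ has $\Psi(s)=a\lambda s$. Dividing (\ref{main}) by $h$ and letting $h\to0$, we find
\begin{equation}\label{local}
|\Psi(s)|\le4\sqrt{\Gamma(v)\Gamma(v')}+2\sqrt{\Gamma_0(s)}\left(\sqrt{\Gamma(v)}+\sqrt{\Gamma(v')}\right).
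\end{equation}

At a distance $\ell$ from the source, a ray appears to come from the point $X=x-\ell\theta$. Free flight preserves $X$, and $e^{i\kappa X}=W(\kappa,-\kappa\ell)$. By (\ref{mult}), each layer multiplies the Fourier component $\langle e^{i\kappa X}\rangle$ of the image by $t(\kappa,-\kappa\ell)$. After a distance $r$, its modulus has been reduced by $e^{-\Lambda}$, where
\begin{equation}\label{Lam}
\Lambda(\kappa,r)=\int_0^r\Gamma(\kappa,-\kappa\ell)\,d\ell .
\end{equation}
This is the loss of visibility on an interferometer baseline $\kappa\lambda r$.

\medskip\noindent
{\it Theorem 2. Assume (A)--(C), and take two sources at distances $r_1\le r_2$ in the same band.

(i) Let $\kappa_1,\kappa_2>0$, and suppose that $|\Psi(s)|\ge a\lambda|s|$ for $|s|\le\kappa_1\kappa_2r_2$. Let $\Lambda_0$ be the supremum of $r_2\Gamma_0(s)$ on this interval, and $\Lambda_i=\Lambda(\kappa_i,r_i)$. Then, for blur of any shape,
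\begin{equation}\label{shape}
a\lambda\kappa_1\kappa_2\sqrt J\le4\sqrt{\Lambda_1\Lambda_2}+2\sqrt{\Lambda_0}\left(\sqrt{\Lambda_1}+\sqrt{\Lambda_2r_1/r_2}\right),
\end{equation}
where $J=r_1r_2(2r_1^2-3r_1r_2+2r_2^2)/6$.

(ii) Suppose instead that the changes of $x$, $\theta$ and $\lambda$ have finite variances per unit length, and that the mean wavelength grows at the rate $a\lambda$. Then the rms blur radii along one axis, measured at the sources, obey
\begin{equation}\label{sharp}
R_1R_2\ge a\lambda\sqrt{\frac{r_1r_2\,(r_1^2-r_1r_2+r_2^2)}{12}} .
\end{equation}
For every $r_1$, $r_2$ and $b\ge0$, some background satisfying (A)--(C) gives equality.}

\medskip\noindent
{\it Proof.} (i) In (\ref{local}) put $v=(\kappa_1,-\kappa_1\ell)$ and $v'=(\kappa_2,-\kappa_2\ell')$, so that $s=\kappa_1\kappa_2(\ell'-\ell)$. Take the $L^2$ norm of both sides over $0\le\ell\le r_1$, $0\le\ell'\le r_2$. On the left we use $\iint(\ell-\ell')^2d\ell\,d\ell'=J$. On the right, the three terms have norms at most $4\sqrt{\Lambda_1\Lambda_2}$, $2\sqrt{\Lambda_0\Lambda_1}$ and $2\sqrt{\Lambda_0\Lambda_2r_1/r_2}$. The triangle inequality gives (\ref{shape}).

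(ii) Now $\Gamma(v)=\frac12v^TQv+o(|v|^2)$, where $Q$ is the covariance matrix added to $(x,\theta)$ per unit length. Also $\Psi(s)=a\lambda s+O(s^2)$ and $\Gamma_0(s)=O(s^2)$. Let $v$ and $v'$ tend to zero together in (\ref{local}). Since $s$ is of second order, the last term is of third order, and
\[
a^2\lambda^2s^2\le4\,(v^TQv)(v'^TQv').
\]
Fix a unit of length and take for $v,v'$ orthonormal eigenvectors of $Q$. Then $|s|=1$, so
\begin{equation}\label{det}
\det Q\ge a^2\lambda^2/4 .
\end{equation}
For small $\kappa$ we have $\Lambda(\kappa,r_i)\simeq\kappa^2R_i^2/2$. By (\ref{Lam}),
\[
R_i^2=\operatorname{tr}(QM_i),\qquad
M_i=\begin{pmatrix}r_i&-r_i^2/2\\-r_i^2/2&r_i^3/3\end{pmatrix}.
\]
Here $\det M_i=r_i^4/12$ and $\operatorname{tr}(M_1\operatorname{adj}M_2)=J$, where $\operatorname{adj}M=(\operatorname{tr}M)I-M$ is the adjugate. Put $A_i=Q^{1/2}M_iQ^{1/2}$. The eigenvalues of $A_1A_2$ are positive, so its trace is at least twice the square root of its determinant. Therefore
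\[
R_1^2R_2^2=\operatorname{tr}(A_1\operatorname{adj}A_2)+\operatorname{tr}(A_1A_2)
\ge\left(J+\frac{r_1^2r_2^2}{6}\right)\det Q .
\]
The bracket equals $r_1r_2(r_1^2-r_1r_2+r_2^2)/3$. With (\ref{det}), this proves (\ref{sharp}).

Equality holds if $\det Q=a^2\lambda^2/4$ and $A_1A_2\propto I$, that is, $QM_1Q\propto M_2^{-1}$. Both conditions are met by a suitable multiple of
\[
M_1^{-1/2}\bigl(M_1^{1/2}M_2^{-1}M_1^{1/2}\bigr)^{1/2}M_1^{-1/2}.
\]
To realize this $Q$, give each layer one oscillator per transverse axis, with variables satisfying $[\xi,\chi]=ia\lambda h$. Prepare it in the centred Gaussian state with covariance $hQ$. This state exists because $\det(hQ)=(a\lambda h)^2/4$. The sums $x+\xi$ and $\theta+\chi$ satisfy (\ref{ccr}) with the wavelength $\lambda(1+ah)$. By the Stone--von Neumann theorem, the joint state space factorizes into a photon with these variables and a remainder. This defines an isometry $V$, which obeys (B) and has $t(v)=\exp(-hv^TQv/2)$. Finally, remove a fraction $bah$ of the photons at random. The resulting background has the redshift and dimming rates of (\ref{laws}) and gives equality in (\ref{sharp}). $\square$

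\medskip
Thus no stronger bound on $R_1R_2$ follows from (\ref{laws}) and (A)--(C). For $r_1=r_2$ the theorem gives {\it a least angular radius that does not depend on distance}:
\begin{equation}\label{floor}
R/r\ge\bigl(a\lambda/\sqrt{12}\bigr)^{1/2}.
\end{equation}
For $r_1\ll r_2$, with $\vartheta_2=R_2/r_2$, it gives
\begin{equation}\label{nearfar}
R_1\ge\frac{a\lambda}{\vartheta_2}\sqrt{\frac{r_1r_2}{12}}
\end{equation}
up to a relative correction of order $r_1/r_2$. {\it The sharper a background leaves a remote source, the more it must blur a nearby one.}

\section{How much of the redshift can belong to gravitons?}

Interstellar scintillation measures extremely small source sizes, because an extended image weakens the modulation. Two published measurements lie in the same band. The numbers below are estimates made from the published values in the usual thin-screen model; I have not reanalysed the data. I take $H=70$ km\,s$^{-1}$Mpc$^{-1}$, so that $H/c=7.6\cdot10^{-27}$ m$^{-1}$.

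The near source is the Vela pulsar. At 760 MHz, Johnson, Gwinn and Demorest find an rms radius $R_1<4$ km at $3\sigma$ \cite{jo}. The pulsar is 287 pc away, and the screen lies at $0.72$ of that distance from us. The path to the screen is therefore $r_1\simeq80$ pc $\simeq2.5\cdot10^{18}$ m.

The remote source is the fast radio burst FRB 20201124A at $z=0.098$ \cite{fo}, so $r_2\simeq1.2\cdot10^{25}$ m. Near $0.71$ GHz it scintillates with a modulation index $\mu=0.59$ and a bandwidth $\Delta\nu=0.136$ MHz \cite{sa}. Its screen is in the Galaxy, at $d\simeq0.4$ kpc \cite{ma}. For a Gaussian scattering disc of rms radius $\rho$ per axis, the standard relations \cite{gw} are
\[
\rho^2=\frac{cd}{2\pi\Delta\nu},\qquad \mu^{-2}=1+\left(\frac{2\rho\vartheta_2}{\lambda}\right)^2 .
\]
They give $\rho\simeq6.6\cdot10^{10}$ m. Ascribing the whole loss of modulation to the background, we get $\vartheta_2\lesssim7\cdot10^{-13}$. This light has swept the band from $0.78$ to $0.71$ GHz, which contains the Vela frequency, and I use $\lambda=0.064$ m.

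For $f=1$, inequality (\ref{nearfar}) requires $R_1\gtrsim1100$ km, against the observed limit of 4 km. If the blur is close to Gaussian, as it is after many small collisions, the measured sizes are rms sizes, and
\begin{equation}\label{f1}
f\lesssim4\cdot10^{-3}.
\end{equation}

Rare collisions could instead put the variance into faint wings that scintillation misses. Then we use (\ref{shape}), reading the sizes as $\Lambda_i=\kappa_i^2R_i^2/2$ at the spatial frequencies actually probed. The resolution scale of Vela is 420 km \cite{jo}, so the rms value of $\kappa_1$ is $2/(420\ \mathrm{km})$ and $\kappa_1R_1\simeq0.019$. For the burst, $\kappa_2R_2=2\rho\vartheta_2/\lambda\simeq1.4$.

We also need the relative rms width $w$ of lines that have crossed the band. Components of 21-cm absorbers at $z\ge0.75$ have a median full width of 18 km/s \cite{du}, and narrow single components are seen at $z=1.36$ and $1.56$ \cite{ka}. I take $w=2.5\cdot10^{-5}$, corresponding to 18 km/s. With $\Lambda_0=(w\lambda\kappa_1\kappa_2r_2)^2/2$, inequality (\ref{shape}) becomes
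\[
a\lesssim\sqrt{\frac3{r_1r_2}}\left[\frac{2R_1\vartheta_2}{\lambda}+w\left(\kappa_1R_1+\kappa_2R_2\sqrt{r_1/r_2}\right)\right]\simeq0.024\,\frac Hc .
\]
Here $s$ reaches about 16 times the value $1/(w\lambda)$ at which the line is measured. The extrapolation is controlled for any line shape. For integer $N$, both $1-\cos Ny$ and $|\sin Ny-N\sin y|$ are at most $N^2(1-\cos y)$. Averaging with $y=s(\lambda-\lambda_0)$ shows that $\Gamma_0(Ns)$ and $|\Psi(Ns)-N\Psi(s)|$ are at most $N^2\Gamma_0(s)$. The first bound justifies the value of $\Lambda_0$. The second adds at most $16w/(2r_2)\simeq0.002\,H/c$ to $a$. For blur of any shape, therefore,
\begin{equation}\label{f2}
f\lesssim0.03 .
\end{equation}

The screen geometry makes both estimates uncertain by factors of order unity. The more cautious Vela size of 10 km, also quoted in \cite{jo}, would multiply them by about $2.5$. In a hybrid model, expansion changes the geometry by a relative amount of order $z\simeq0.1$. None of this comes near to allowing $f=1$. Nor can the redshift be switched off for radio waves alone, since the 21-cm and ultraviolet redshifts of the same absorbers agree to about $10^{-5}$ \cite{ka}.

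\section{Conclusion}

Under (A)--(C), the redshift law (\ref{laws}) implies a blur of images, and (\ref{sharp}) is the best possible bound on it. No choice of graviton spectrum, cross-section or scattering angle removes the effect. The estimate (\ref{f1}) is about five times below the direct limit from supernova time dilation, and (\ref{f2}) is comparable with that limit. Neither uses a standard clock or candle.

There is a consequence for the proposed origin of gravity. At a fixed background temperature, the redshift rate of \cite{iv2} is linear in the cross-section constant, while the screening force is quadratic in it. Reducing that constant to satisfy even (\ref{f2}) leaves at most about $10^{-3}$ of the Newtonian attraction.

The limits on $f$ require the background to act in the Galaxy as it does between galaxies, and to act on photons independently. The graviton model has both properties. A medium that displaces all photons of a pulse together is not covered. A mechanism confined to intergalactic space escapes the comparison with Vela, although it still obeys (\ref{floor}). For $f=1$ that least radius is $1.2\cdot10^{-14}$ rad in our band, about 60 times below the limit used here, and bursts seen through stronger Galactic screens may be able to test it.

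\end{document}
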